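\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A short proof for competitive caching with predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Predictive Marker, the caching algorithm of Lykouris and Vassilvitskii, mixes evictions suggested by a predictor with evictions made at random. Its competitive ratio on a cache of size $k$ is at most $2\min(1+2S(\epsilon),2H_k)$, where $\epsilon$ is the normalized prediction error and $S$ is a concave bound on the spread of the loss function.

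We give a short, self-contained proof of this theorem, for the same algorithm and the same losses. We replace the unit cost of a random eviction by a price whose mean is one. The total price then satisfies the bound of the theorem on every run, so the rest of the argument is deterministic. The proof also improves $S(\epsilon)$ to $S(\epsilon/2)$.
\end{abstract}

\section{Introduction}

A cache can be managed optimally if one knows when each page will next be requested~\cite{Belady}. A learned model can estimate these times, but its estimates may be badly wrong. An algorithm that does without them is protected from such mistakes, yet its competitive ratio is at least $H_k=1+\frac12+\dots+\frac1k$~\cite{Fiat}. Lykouris and Vassilvitskii~\cite{LV} showed how to benefit from good estimates while staying safe from bad ones. If the total prediction error is at most $\epsilon$ times the optimal cost, their algorithm, Predictive Marker, has competitive ratio at most
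\begin{equation}\label{eq:LV}
2\min\bigl(1+2S(\epsilon),\,2H_k\bigr).
\end{equation}
The concave function $S$ bounds how many requests can be predicted in reverse order with a given error.

The algorithm groups its misses into chains. Each chain follows the predictor at first and evicts at random later. A random eviction in one chain changes which pages the others can evict, and hence which prediction errors they meet. The length and the error of a chain are therefore dependent random variables. This leads to our question:

\begin{center}
\emph{Can the randomness be removed from the analysis before the chains are examined?}
\end{center}

\subsection{Our contribution}

We remove it with a one-line identity and obtain a complete proof of \eqref{eq:LV} in about a page (Section~\ref{sec:main}). The proof rests on two points.
\begin{itemize}
\item Each random eviction is given a \emph{price} with mean one. This is the only use of probability, and it concerns a single uniform choice.
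\item Along a chain, the sets of evictable pages are \emph{nested}. This one fact makes the prices of the random evictions telescope, and it also forces the predicted evictions to incur error.
\end{itemize}
We never compute the expected length of a chain or the probability that a page is missing. The only outside result we use is Jensen's inequality. Section~\ref{sec:ext} extends the argument to other switching points and to randomized predictors, and sharpens the constants for absolute and squared loss.

\subsection{Example: Pricing one eviction}

Suppose that one of three pages is evicted at random. Evicting the page that is needed last is lucky, since it ends the chain, and we charge $H_3-H_0=\frac{11}{6}$. Evicting the middle page leaves at most one page for the chain to evict later, and we charge $H_3-H_1=\frac56$. Evicting the page that is needed first leaves at most two, and we charge $H_3-H_2=\frac13$. The average charge is $1$, the true cost. Unlucky choices are cheap enough that a chain starting here pays at most $H_3$ in total, whatever the coins do.

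\subsection{Related work}

Phases, marking and the lower bound on the optimum are due to Fiat et al.~\cite{Fiat}. The algorithm, its chains, the notion of spread, and the observation that a chain is predicted in reverse order are due to Lykouris and Vassilvitskii~\cite{LV}, whose proof is the closest to ours. They handle random evictions through an auxiliary adversarial algorithm, Special Marking, which they analyze page by page with deferred decisions. They then combine bounds on expected chain lengths, optimize over the division of the error among chains, and bound the optimum from both sides. Prices replace the auxiliary algorithm and the expected lengths, and one application of Jensen's inequality replaces the last two steps.

Later analyses treat different algorithms and absolute loss, for which they obtain a better dependence on the error. Rohatgi~\cite{Rohatgi} consults the predictor once per chain, solves a recurrence for the conditional expected length of a chain, and bounds inversions by error. Mitzenmacher and Vassilvitskii~\cite{MV} give a brief asymptotic account of that variant. Wei~\cite{Wei} and Skachkov et al.~\cite{Skachkov} analyze the algorithm that always follows the predictor. They maintain a matching to the optimal cache through a case analysis, and invoke a theorem on combining online algorithms~\cite{Fiat,BB} for the worst-case guarantee. Our proof needs no recurrence, inversion inequality, matching or combiner. Chains also appear in the recent work of Dallot et al.~\cite{Dallot}, under a different prediction model.

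The harmonic potential behind our prices is classical. It is the standard way to bound a process that jumps to a random smaller state; see Karp, Upfal and Wigderson~\cite{KUW} and \cite[Section~1.4]{MR}. It also solves the recurrence in~\cite{Rohatgi}, and a logarithmic potential is used for fractional marking in~\cite{Reserves}. Our contribution is to use it to turn the whole of \eqref{eq:LV}, including the error term, into an inequality about a single run.

\section{Caching with Machine Learned Advice}

A sequence of page requests $z_1,\dots,z_n$ is fixed in advance and revealed one request at a time. The cache holds $k$ pages and starts empty. A request to a page outside the cache is a \emph{miss}; the page is then loaded, and another is evicted if the cache is full. The \emph{cost} of an algorithm is its number of misses, and $\opt\ge1$ is the least cost achievable offline.

The \emph{label} $y_t$ is the time of the next request to $z_t$, or $n+1$ if there is none. At time $t$ the algorithm receives a real \emph{prediction} $h_t$ of $y_t$. For a loss function $\ell\ge0$, the \emph{error} is
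\[
\eta=\sum_{t=1}^n\ell(y_t,h_t),
\]
and the predictions are \emph{$\epsilon$-accurate} if $\eta\le\epsilon\cdot\opt$. For a cached page $p$, we write $y(p)$ and $h(p)$ for the label and prediction of its most recent request. We set $H_0=0$.

\section{Main result: A short analysis of Predictive Marker}\label{sec:main}

\subsection{The algorithm}

\paragraph{Marking.}
Cut the sequence greedily into \emph{phases}, each as long as possible while containing at most $k$ distinct pages. A page of a phase is \emph{clean} if it was not requested in the preceding phase; all pages of the first phase are clean. Let $Q$ be the number of clean pages, summed over the phases.

A cached page is \emph{unmarked} if it has not yet been requested in the current phase. A marking algorithm evicts only unmarked pages. One is always available, since the phase has at most $k-1$ pages besides the missing one. Such an algorithm evicts nothing in the first phase, and begins each later phase holding exactly the $k$ pages of the preceding one.

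\begin{claim}[\cite{Fiat}]\label{clm:opt}
$Q\le2\,\opt$.
\end{claim}
\begin{proof}
Let phase $r$ have $q_r$ clean pages. Every algorithm misses at least $q_1$ times in the first phase. For $r\ge2$, phases $r-1$ and $r$ together contain $k+q_r$ distinct pages, so every algorithm misses at least $q_r$ times in them. Summing counts each miss at most twice.
\end{proof}

\paragraph{Predictive Marker.}
The miss on a clean page starts a new \emph{chain}. Any other miss is on a page that was evicted earlier in the same phase, and it joins the chain of the miss that evicted that page. Thus the misses are partitioned into $Q$ chains. Let $\tau=\lfloor H_k\rfloor$. At the $j$-th miss of a chain, if the cache is full, the algorithm evicts
\begin{itemize}
\item an unmarked page $p$ with the largest prediction $h(p)$, if $j\le\tau$;
\item a uniformly random unmarked page, if $j>\tau$.
\end{itemize}

\subsection{Analysis}

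\begin{definition}[\cite{LV}]
A \emph{reversed pair} of length $T$ consists of integers $a_1<\dots<a_T$ and reals $b_1\ge\dots\ge b_T$. Its loss is $\sum_j\ell(a_j,b_j)$. For $x>0$, the \emph{spread} $S_\ell(x)$ is the least $T$ such that every reversed pair of length $T$ has loss at least $x$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $S:[0,\infty)\to[0,\infty)$ be a continuous concave function that bounds the spread of $\ell$. With $\epsilon$-accurate predictions, Predictive Marker satisfies
\[
\E[\cost]\le2\min\bigl(1+2S(\epsilon/2),\,2H_k\bigr)\cdot\opt .
\]
\end{theorem}

A nonnegative concave function on $[0,\infty)$ is nondecreasing, so the theorem implies \eqref{eq:LV}. Besides concavity, we use only the following property of $S$:
\begin{equation}\label{eq:spread}
\text{a reversed pair of length $m+1$ and loss at most $x$ has } m\le S(x).
\end{equation}
Indeed, the prefixes of such a pair show that $m+1<S_\ell(x')\le S(x')$ for all $x'>x$, and we let $x'$ decrease to $x$. (Appendix~\ref{app} treats bounds on the spread that are given only at integers.)

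We now define prices. At a random eviction, number the $u$ unmarked pages $0,\dots,u-1$ in order of decreasing label, breaking ties in a fixed way. If page number $i$ is evicted, the miss has \emph{price} $H_u-H_i$. Every other miss has price $1$.

\begin{lemma}\label{lem:price}
The expected cost equals the expected total price.
\end{lemma}
\begin{proof}
Given the run up to a random eviction, $i$ is uniform on $\{0,\dots,u-1\}$. The mean price is
\[
\frac1u\sum_{i=0}^{u-1}(H_u-H_i)=\frac1u\sum_{v=1}^{u}v\cdot\frac1v=1 .
\]
So each request has the same expected cost and expected price. Sum over the requests.
\end{proof}

From here on we fix an arbitrary run. For a chain $c$, let $\eta_c$ be the sum of $\ell(y(p),h(p))$ over the pages $p$ that it evicts, evaluated at the time of eviction. A page is requested between any two of its evictions, so no request is counted twice, and $\sum_c\eta_c\le\eta$.

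\begin{lemma}\label{lem:chain}
The total price of a chain $c$ is at most $\min\bigl(1+2S(\eta_c),\,\tau+H_k\bigr)$.
\end{lemma}
\begin{proof}
A chain of the first phase is a single miss of price $1$. Any other chain evicts pages $p_1,\dots,p_L$, one per miss. Let $U_j$ be the set of unmarked pages from which $p_j$ is chosen, and let $U_{L+1}=\emptyset$. Miss $j+1$, if it exists, occurs at time $y(p_j)$. A page that is unmarked at that time has stayed in the cache, unrequested, since the phase began. Hence
\begin{equation}\label{eq:nest}
U_{j+1}\subseteq\{p\in U_j:\ y(p)>y(p_j)\}.
\end{equation}

Let $m=\min(L-1,\tau)$. For $j\le m$, the page $p_j$ has the largest prediction in $U_j$, so \eqref{eq:nest} gives $y(p_j)<y(p_{j+1})$ and $h(p_j)\ge h(p_{j+1})$. Thus $p_1,\dots,p_{m+1}$ yield a reversed pair, and $m\le S(\eta_c)$ by \eqref{eq:spread}.

For $j>\tau$, \eqref{eq:nest} shows that $p_j$ has number at least $|U_{j+1}|$, so miss $j$ has price at most $H_{|U_j|}-H_{|U_{j+1}|}$. These bounds telescope to at most $H_k$.

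If $L\le\tau$, the price of the chain is $L=1+m\le\tau$. Otherwise $m=\tau$, and the price is at most $\tau+H_k\le1+2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{clm:opt}, we may add empty chains, of price and error zero, until there are exactly $N=2\,\opt$ chains. By Lemma~\ref{lem:chain} the total price is at most $N(\tau+H_k)\le N\cdot2H_k$. By the same lemma and Jensen's inequality, it is also at most
\[
\sum_c\bigl(1+2S(\eta_c)\bigr)\le N\bigl(1+2S(\eta/N)\bigr)\le N\bigl(1+2S(\epsilon/2)\bigr).
\]
Both bounds hold on every run, so Lemma~\ref{lem:price} gives the theorem.
\end{proof}

\section{Discussion and extensions}\label{sec:ext}

The proof of the main theorem is now complete. We record what the same argument gives for the variants considered in~\cite{LV}.

\subsection{Other switching points and randomized predictors}

The value of $\tau$ matters only through the inequalities $\tau+H_k\le1+2\tau$ and $\tau+H_k\le2H_k$. For any integer $\tau\ge1$ we have $\tau+H_k=1+\kappa\tau$, where $\kappa=1+(H_k-1)/\tau$. Switching after $\tau$ evictions therefore gives competitive ratio at most
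\[
2\min\bigl(1+\kappa S(\epsilon/2),\ \tau+H_k\bigr).
\]

Theorem~\ref{thm:main} also holds for random predictions that are independent of the algorithm's coins and satisfy $\E[\eta]\le\epsilon\cdot\opt$. Condition on the predictions and apply the theorem with $\eta/\opt$ in place of $\epsilon$. The bound is concave and nondecreasing in this quantity, so we can average over the predictions.

\subsection{Absolute and squared loss}

For absolute and squared loss, \cite{LV} states error terms $2+2\sqrt{5\epsilon}$ and $2+2\sqrt[3]{14\epsilon}$. These are smaller than what \eqref{eq:LV} gives with the spread bounds of that paper. The nesting \eqref{eq:nest} yields both, with room to spare.

\begin{proposition}
Let $\ell(y,h)=|y-h|^q$ with $q\ge1$, and let $x=(2^{q-2}\epsilon)^{1/(q+1)}$. With $\epsilon$-accurate predictions, Predictive Marker has competitive ratio at most $\min(2+4x,\,4H_k)$. The first term is $2+2\sqrt{2\epsilon}$ for absolute loss and $2+4\sqrt[3]{\epsilon}$ for squared loss.
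\end{proposition}
\begin{proof}
The bound $2(\tau+H_k)\le4H_k$ on the ratio was proved without reference to the loss. If $x>\tau$, it is at most $2+4\tau<2+4x$, and we are done. Otherwise $t=\max(1,\lceil x\rceil)$ satisfies $x\le t\le1+x$ and $t\le\tau$.

Consider a chain $c$ with $L>t$ misses, and set $s=\min(t,L-t)$ and $g=\max(t,L-t)$. The pairs $(p_j,p_{j+g})$ for $1\le j\le s$ are disjoint. Since $j\le\tau$, \eqref{eq:nest} gives $y(p_{j+g})-y(p_j)\ge g$ and $h(p_j)\ge h(p_{j+g})$. The two absolute errors in a pair thus sum to at least $g$, so by convexity the two losses sum to at least $2^{1-q}g^q$. Hence
\[
\eta_c\ge2^{1-q}sg^q\ge2^{1-q}(L-t)\,t^q .
\]
Every chain therefore has at most $t+2^{q-1}\eta_c/t^q$ misses. Summing and using Claim~\ref{clm:opt},
\[
\cost\le\bigl(2t+2x^{q+1}/t^q\bigr)\opt\le(2+4x)\,\opt .\qedhere
\]
\end{proof}

\section{Conclusion}

Once random evictions are priced by the rank of the evicted page, the guarantee of Predictive Marker becomes a deterministic statement about nested sets. The pricing requires only that evictions be uniform over a shrinking set of candidates. It would be interesting to find similar prices for algorithms that also evict marked pages, such as the second algorithm of~\cite{Rohatgi}.

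\appendix
\section{The spread at integer arguments}\label{app}

In~\cite{LV} the spread is introduced for positive integers and then evaluated at real errors. We have accordingly defined it at all positive reals. Continuity of $S$ only fixes its value at $0$, since a concave function is continuous on $(0,\infty)$. The original proof uses the bound in the form ``a reversed pair of length $T$ and loss $x$ has $T\le S(x)$'', which also implies \eqref{eq:spread}.

For the usual losses, a bound at the integers alone is enough. Let $S\ge0$ be concave on $[0,\infty)$, with $S(j)\ge S_\ell(j)$ for all positive integers $j$. Suppose that every reversed pair of length two has loss at least $\frac12$, as is the case for absolute, squared and classification loss. If a reversed pair of length $m+1\ge2$ has loss at most $x$, then $x\ge\frac12$, so $j=\lfloor x\rfloor+1$ satisfies $x<j\le2x$. Hence $m<S_\ell(j)\le S(2x)$. The concave function $x\mapsto S(2x)$ thus satisfies \eqref{eq:spread}, and the proof of Theorem~\ref{thm:main} applied to it gives exactly \eqref{eq:LV}.

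\end{document}
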